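# A Primal-Dual Online Deterministic Algorithm for Steiner Forest Leasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Steiner Forest Leasing problem, pairs of terminals arrive over time in a weighted graph, and each pair must be connected at the moment it arrives. Edges are leased under one of $K$ contracts of different durations and prices. Meyerson, who introduced the problem in 2005, gave a randomized algorithm. A deterministic one has been published only for the case where all pairs share an endpoint.

We give a deterministic $O(K^{1+o(1)}\log k)$-competitive algorithm for arbitrary pairs, where $k$ is the number of distinct terminals. The ratio is asymptotically optimal for every fixed $K$, and the exponent of $K$ cannot be improved. The algorithm embeds nothing into trees and uses only shortest paths between terminals that have already appeared.

## 1 Introduction

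Imagine a company that links its offices by circuits rented from a carrier. A circuit may be rented for a day, a month or a year, and longer contracts are cheaper per day. Whenever two offices need to communicate, the company must choose a route, and then a contract for every missing circuit on it. The two choices are entangled. A long contract pays off only if later routes use the circuit, while the best route depends on which contracts are still running.

Meyerson [15] formalized this situation as online *Steiner Forest Leasing (SFL)*. It contains two classic problems. On a single edge it is his parking permit problem, and with one everlasting contract it is the online Steiner forest problem.

### 1.1 Problem Definition

We are given a connected undirected graph $G=(V,E)$ on $n$ vertices, with positive edge lengths $\mathrm{len}(e)$ and shortest-path distance $\mathrm{dist}$. There are $K$ *lease types*, and type $i$ has a duration $D_i>0$ and a price $C_i>0$. Leasing an edge $e$ with type $i$ at time $\tau$ costs $C_i\cdot \mathrm{len}(e)$ and makes $e$ available during $[\tau,\tau+D_i)$.

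The input is a finite sequence of requests $q=(s_q,t_q,\tau_q)$ with non-decreasing times $\tau_q$. The distinct vertices $s_q$ and $t_q$ are called *terminals*. Before it sees the next request, an online algorithm must lease edges so that $s_q$ and $t_q$ are connected by edges available at time $\tau_q$.

The number $k$ of distinct terminals is not known in advance. An algorithm is $c$-competitive if its cost on every input is at most $c\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the cost of the best offline solution. We write $H_k=\sum_{i=1}^k 1/i$.

### 1.2 Previous Work

Meyerson [15] showed that the competitive ratio of the parking permit problem is $\Theta(K)$ for deterministic algorithms and $\Theta(\log K)$ for randomized ones. By running his randomized algorithm on every edge of a random tree approximating $G$ [10], he obtained an $O(\log K\cdot\log n)$-competitive algorithm for SFL. Online random embeddings for such problems were later developed by Bartal et al. [5].

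Randomness is essential for this approach, and deterministic results cover only special cases.

- Berman and Coulston [6] achieved $O(\log k)$ for online Steiner forest, matching the lower bound of Imase and Waxman [13].
- Umboh [18] achieved $O(\log k)$ for its rent-or-buy version.
- Bienkowski, Kraska and Schmidt [8] achieved $O(K\log k)$ for Steiner *tree* leasing, where every request contains a fixed root. Their work leaves the forest case open.

We know of no published deterministic guarantee for SFL with arbitrary pairs and arbitrary $K$. By [13, 15], no deterministic algorithm can beat $\Omega(K+\log k)$.

### 1.3 Our Contribution

We resolve the forest case with a deterministic algorithm whose competitive ratio is
$$O\big(K\cdot 2^{O(\sqrt{\log K})}\cdot\log k\big)=O\big(K^{1+o(1)}\log k\big).$$
Thus the deterministic ratio of SFL is $\Theta(\log k)$ for each fixed $K$, and our dependence on $K$ alone is optimal up to a factor of $K^{o(1)}$. The guarantee extends to requests that may be rejected for a penalty (Appendix A).

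We do not determine the joint dependence on $K$ and $k$. As in the rooted case, the upper bound is a product and the lower bound is a sum. We also do not know whether the factor $K^{o(1)}$ can be removed.

We share the online primal-dual approach with the algorithm of Bienkowski, Kraska, Liu and Schmidt [7] for matching with delays, which runs the moat-growing method of Goemans and Williamson [12] online. It keeps one dual solution while the linear program evolves, lets dual values accumulate along the actual timeline, and acts when a constraint becomes tight. As nothing can be pruned online, it pays for its connections through a forest of marked edges. Our algorithm also acts on tight constraints and marks edges, but it raises dual values only when a request arrives, and its dual constraints collect the values grown during one lease period.

Another difference is that in [7] two sets, once merged, stay merged, whereas our connections expire at $K$ different rates. A forest has fewer edges than vertices, but a long-lived vertex cannot pay for a new edge in every short period. We therefore use forests only among vertices with equal lifetimes. Our main new ingredient is a procedure that reduces every connection to this case. Each of its steps doubles the distance to be covered and makes the two lifetimes agree on a further block of bits, and $O(\sqrt{\log K})$ steps suffice.

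Three further ideas are borrowed. Paying for a purchase with nearby earlier requests, and using random partitions only in the analysis, come from [8, 18]. The partitions themselves are those of [9, 10]. Joining two neighbors of a common terminal to each other is in the spirit of [6].

### 1.4 Simpler Approaches (That Fail)

One could replace Meyerson's random tree by a fixed spanning tree. On a cycle with unit edges, a single request for the omitted edge then gives ratio $n-1$. Fixed routes built from sparse covers [4] should do much better, but they require the whole graph and lose factors that depend on $n$.

Another attempt is to run a parking permit algorithm for each terminal, and to join an unconnected pair directly with the shorter of the two recommended leases. Take a complete graph with unit edges, a one-day lease of price 1 and a very long lease of price 2. A terminal recommends the long lease from the second day on which it is requested.

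On each of the first two days, request the same $m$ disjoint pairs $(v_i,v_i')$. On each of the next $m$ days, pair a fresh terminal with all of $v_1,\dots,v_m$. The rule pays at least $m^2$. An offline solution takes long leases on a tree spanning the first $2m$ terminals and one short lease for each fresh terminal, paying less than $5m$. The ratio is $\Omega(k)$.

Hence a good algorithm must sometimes connect long-lived terminals that were never requested together.

### 1.5 Related Work

Offline leasing was studied by Anthony and Gupta [2], who related it to multi-stage stochastic optimization. Nagarajan and Williamson [16] gave primal-dual algorithms for facility leasing. For online Steiner forest without leases, see the primal-dual framework of Qian et al. [17], the analyses of the greedy algorithm [3, 11], and the variant with recourse [14]. The dual growth of [7] was recently refined for matching problems by Ahmadian et al. [1].

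## 2 Primal-Dual Formulation

As in [15], we first align the leases. Round each duration down to a power of two, and among types with equal rounded durations keep only the cheapest. This cannot increase $K$. Number the remaining types $0,\dots,K-1$ by increasing duration.

An *interval of type $i$* is a set $[aD,(a+1)D)$, where $a$ is an integer and $D$ is the rounded duration of type $i$. For such an interval $I$ we write $C_I=C_i$. The intervals form a laminar family, and each moment lies in exactly $K$ of them. While a request $q$ is being processed, the intervals containing $\tau_q$ are called *current*.

To lease a path *for* a current interval $I$ means to lease its edges now with the type of $I$. The path is then available at least until $I$ ends.

A set $S\subseteq V$ *separates* $q$ if it contains exactly one of $s_q$ and $t_q$. Let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. The primal program $\mathcal P$ is
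$$
\begin{aligned}
\text{minimize}\quad&\sum_{e,I} C_I\cdot\mathrm{len}(e)\cdot x_{e,I}\\
\text{subject to}\quad&\sum_{I\ni\tau_q}\ \sum_{e\in\delta(S)}x_{e,I}\ge 1&&\text{for all $q$ and all $S$ separating $q$},\\
&x\ge 0.
\end{aligned}
$$
Every lease of an optimal solution is covered by at most three intervals of its rounded duration. Hence the optimum of $\mathcal P$ is at most $3\cdot\mathrm{OPT}$.

The dual program $\mathcal D$ has a variable $z_{q,S}$ for every request $q$ and every set $S$ separating it:
$$
\begin{aligned}
\text{maximize}\quad&\sum_{q,S} z_{q,S}\\
\text{subject to}\quad&\sum_{q:\,\tau_q\in I}\ \sum_{S:\,e\in\delta(S)} z_{q,S}\le C_I\cdot\mathrm{len}(e)&&\text{for all $e$ and $I$},\\
&z\ge0.
\end{aligned}
$$

Our algorithm stores its dual solution in a compressed form. A *moat* is a triple $\mu=(q,v,j)$, where $q$ is a request, $v\in\{s_q,t_q\}$, and $j$ is an integer with $2^j\le \mathrm{dist}(s_q,t_q)$. We call $v$ its *center*, $j$ its *scale* and $\tau_q$ its *time*. A moat has a *weight* $y_\mu\ge0$, and its *value* is $2^j y_\mu$.

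For $S\subseteq V$, let $y_j(S,I)$ be the total weight of the moats of scale $j$ with center in $S$ and time in $I$. A finite family of moats is *feasible* if
$$y_j(S,I)\le C_I\qquad\text{for all $j$, all $I$, and all $S$ of diameter less than $2^j$}.\tag{1}$$
Diameters are measured by $\mathrm{dist}$.

**Lemma 1.** *The total value $Y$ of a feasible family of moats is at most $24H_k\cdot\mathrm{OPT}$.*

*Proof.* We construct a solution of $\mathcal D$ with value $Y/(8H_k)$. The lemma then follows by weak duality.

Choose a uniformly random order of the $k$ terminals and, independently, a uniformly random $\beta\in[1,2)$. For each integer $j$, let $\rho_j=\beta\cdot2^{j-2}$. Assign every vertex to the first terminal within distance $\rho_j$ of it, if there is one. The vertices assigned to the same terminal form a *$j$-cluster*.

The $j$-clusters are disjoint, contain all terminals, and have diameter at most $2\rho_j<2^j$. In particular, for every moat $(q,v,j)$, the $j$-cluster containing $v$ separates $q$. Define
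$$z_{q,S}=\frac1{8H_k}\sum_{\mu=(q,v,j)}2^j\,y_\mu\cdot\Pr[\text{the $j$-cluster containing $v$ is }S].$$
These variables sum to $Y/(8H_k)$.

To check the constraints, fix an edge $e$ and an interval $I$. Say that $e$ is *cut at scale $j$* if it belongs to $\delta(S)$ for some $j$-cluster $S$. There are at most two such clusters, and each satisfies (1). Hence the left-hand side of the constraint is at most
$$\frac{2C_I}{8H_k}\sum_j 2^j\cdot\Pr[e\text{ is cut at scale }j].\tag{2}$$

For a terminal $w$, let $a(w)\le b(w)$ be its distances to the two endpoints of $e$, so that $b(w)-a(w)\le\mathrm{len}(e)$. Name the terminals $w_1,\dots,w_k$ in non-decreasing order of $a(\cdot)$.

Suppose $e$ is cut at scale $j$. Among the terminals $w$ with $a(w)\le\rho_j$, let $w_i$ be the first in the random order. Then $\rho_j<b(w_i)$, since otherwise both endpoints of $e$ would be assigned to $w_i$. Moreover, $w_i$ precedes all of $w_1,\dots,w_{i-1}$. This last event has probability $1/i$ and is independent of $\beta$. Therefore
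$$\sum_j 2^j\Pr[e\text{ is cut at scale }j]\le\sum_{i=1}^k\frac1i\sum_j2^j\Pr\big[a(w_i)\le\rho_j<b(w_i)\big].$$

The radius $\rho_j$ is uniform in $[2^{j-2},2^{j-1})$, and these ranges partition the positive reals. So the inner sum equals $4\,(b(w_i)-a(w_i))\le4\,\mathrm{len}(e)$. Thus (2) is at most $C_I\cdot\mathrm{len}(e)$. ∎

The random clusters play no further role. The algorithm only has to maintain (1).

## 3 Algorithm Hub Dual

For each terminal of a request, Hub Dual (HD) grows moats at decreasing scales. A moat grows until the weight accumulated around its center during some current interval reaches the price of that interval. This weight justifies a *hub* nearby, which lives until the interval ends.

The hubs found at consecutive scales form a chain that approaches the terminal. HD links consecutive hubs in each of the two chains, and then links the tops of the chains.

### 3.1 Algorithm Description

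**Growing moats.** Let $B_j(v)=\{u\in V:\mathrm{dist}(u,v)<2^j\}$. An interval $I$ is *tight* for $(v,j)$ if $y_j(B_j(v),I)\ge C_I$.

A hub is a triple $a=(w,j,I)$, consisting of a terminal $w$ called its *position*, a scale $j$ and an interval $I$. The type of a hub is the type of its interval, and a hub is *current* if its interval is. Distances and paths between hubs refer to their positions.

The procedure $\mathrm{Grow}(v,j)$ raises the weight of a new moat until some current interval is tight. It returns a nearby hub for this interval, creating one if there is none. Creating a hub leases nothing.

**Linking hubs.** Let $h$ be the least non-negative integer with $2^{h(h+1)/2}\ge K$. Write each type as a string of $h(h+1)/2$ bits, and cut this string into $h$ *blocks* of $h,h-1,\dots,1$ bits. Block $r+1$ thus takes at most $2^{h-r}$ values.

The procedure $\mathrm{Link}(a,b,j,r)$ connects two hubs whose types agree on the first $r$ blocks. It uses two kinds of records.

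- For every scale $j$ and interval $I$, there is a set $F_{j,I}$ of *marked edges* between hubs. It is initially empty.
- For every hub $a$, scale $j$, step $r<h$ and value $g$ of block $r+1$, there is a *slot* $\mathrm{slot}[a,j,r,g]$ that can hold one hub. It is initially empty.

If $r<h$, the hub of smaller type looks at its slot for the next block of the other hub. If the slot is empty, it fills the slot and leases a direct path. Otherwise it already has a path to a hub with the same block, and it passes the task on to that hub. If $r=h$, the two types are equal and marked edges are used.

```
On a request q = (s, t, τ):
    J ← ⌊log₂ dist(s, t)⌋
    for v ∈ {s, t}:
        top(v) ← Grow(v, J);   a ← top(v);   j ← J
        while the position of a is not v:
            b ← Grow(v, j−1)
            Link(a, b, j, 0)
            a ← b;   j ← j−1
    Link(top(s), top(t), J, 0)

Grow(v, j):
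    create the moat (q, v, j) with weight 0
    while no current interval is tight for (v, j):
        increase the weight of this moat continuously
    I ← the longest current interval that is tight for (v, j)
    if there is no hub (w, j, I) with dist(v, w) < 2^(j+1):
        create the hub (v, j, I)
    return a hub (w, j, I) with dist(v, w) < 2^(j+1)

Link(a, b, j, r):
    if type(a) > type(b): swap a and b
    I ← the interval of a
    if r = h:
        if a and b are not connected in F[j, I]:
            lease a shortest a–b path for I
            add the edge {a, b} to F[j, I]
    else:
        g ← block r+1 of type(b)
        if slot[a, j, r, g] is empty:
            lease a shortest a–b path for I
            slot[a, j, r, g] ← b
        else:
            Link(b, slot[a, j, r, g], j, r+1)
```

The two arguments of Link may coincide, in which case the path is empty. All ties are broken by a fixed rule.

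### 3.2 Hub Dual Properties

The following facts can be read off the pseudocode.

**Observation 2.**

1. *$\mathrm{Grow}(v,j)$ terminates and returns a current hub of scale $j$ at distance less than $2^{j+1}$ from $v$.*
2. *Distinct hubs with the same scale $j$ and the same interval are at distance at least $2^{j+1}$.*
3. *From the creation of a hub $(w,j,I)$ onward, $y_j(B_j(w),I)\ge C_I$.*
4. *A slot is filled at most once, and every set $F_{j,I}$ is a forest.*

The main loop terminates as well. Hubs are positioned at terminals seen so far. So once $2^{j+1}$ is at most the distance from $v$ to every other such terminal, Property 1 forces the returned hub to be at $v$.

## 4 Correctness

We show that HD keeps its moats feasible (Lemma 3) and serves every request (Lemma 5).

**Lemma 3.** *At all times, the moats created by HD form a feasible family.*

*Proof.* Fix a scale $j$, an interval $I$ and a set $S$ of diameter less than $2^j$. The sum $y_j(S,I)$ increases only during a call $\mathrm{Grow}(v,j)$ with $v\in S$, made while $I$ is current. For such a call we have $S\subseteq B_j(v)$. The weight is raised only as long as $y_j(B_j(v),I)<C_I$. Hence $y_j(S,I)$ never exceeds $C_I$. ∎

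We say that a call $\mathrm{Link}(a,b,j,r)$ is *valid* if

- $a$ and $b$ are current hubs, each of scale $j-1$ or $j$,
- their types agree on the first $r$ blocks, and
- their distance is at most $6\cdot2^{j+r}$.

**Lemma 4.** *Every call to Link is valid. When it returns, its two hubs are connected by available edges.*

*Proof.* We prove validity by induction on the order in which calls start.

The calls with $r=0$ are valid by Property 1 of Observation 2. Indeed, two consecutive hubs of a chain are at distance less than $2^{j+1}+2^j$. The two top hubs are at distance less than $2^{J+1}+\mathrm{dist}(s,t)+2^{J+1}<6\cdot2^J$.

Now let a valid call $\mathrm{Link}(a,b,j,r)$, with the hubs named as after the swap, find a hub $b'$ in $\mathrm{slot}[a,j,r,g]$. This slot was filled by an earlier valid call for $a$ and $b'$ with the same $j$ and $r$. We check the three conditions for the call $\mathrm{Link}(b,b',j,r+1)$.

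- The hub $b'$ has scale $j-1$ or $j$. During the earlier call, both $a$ and $b'$ were current and the type of $b'$ was at least that of $a$. By laminarity, the interval of $b'$ contains the interval of $a$. Since $a$ is still current, so is $b'$.
- The types of $b$ and $b'$ both agree with the type of $a$ on the first $r$ blocks, and both have block $r+1$ equal to $g$.
- Both $b$ and $b'$ are within $6\cdot 2^{j+r}$ of $a$, so they are within $6\cdot2^{j+r+1}$ of each other.

We prove connectivity by downward induction on $r$. If $r=h$, the hubs $a$ and $b$ are current and have equal types, so they share the interval $I$. After the call they are connected in $F_{j,I}$. Every edge of $F_{j,I}$ corresponds to a path leased for $I$, and such a path is still available.

If $r<h$ and the slot is empty, the call leases a path between $a$ and $b$. If the slot holds $b'$, then a path between $a$ and $b'$ was leased for the interval of $a$ and is still available. The recursive call connects $b'$ with $b$. ∎

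**Lemma 5.** *HD connects the terminals of every request at the time of that request.*

*Proof.* For $v\in\{s,t\}$, the chain of $v$ starts at $\mathrm{top}(v)$ and ends at a hub positioned at $v$. By Lemma 4, consecutive hubs of each chain are connected, and so are $\mathrm{top}(s)$ and $\mathrm{top}(t)$. ∎

## 5 Cost Analysis

Let $Y$ be the total value of all moats at the end of the input. Define the *budget* of a hub $(w,j,I)$ to be $2^j\cdot C_I$. We first bound the total budget in terms of $Y$, and then charge all leases to budgets.

### 5.1 Budgets of Hubs

**Lemma 6.** *The total budget of all hubs is at most $K\cdot Y$.*

*Proof.* Fix a scale $j$ and an interval $I$, and consider the hubs $(w,j,I)$. By Property 2 of Observation 2, their balls $B_j(w)$ are pairwise disjoint. By Property 3, each of them satisfies $y_j(B_j(w),I)\ge C_I$. Their total budget is therefore at most $2^j\cdot y_j(V,I)$.

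The time of each moat lies in exactly $K$ intervals. Summing over all $j$ and $I$ thus gives $K\cdot Y$. ∎

### 5.2 Leasing Cost

The block lengths were chosen so that all steps of Link cost the same: from one step to the next, the paths double in length and the number of slots halves.

**Lemma 7.** *The cost of HD is at most $18\,(h+1)\,2^h$ times the total budget of all hubs.*

*Proof.* Fix $j$, and consider the leases made by calls $\mathrm{Link}(\cdot,\cdot,j,\cdot)$. By Lemma 4, these calls involve only hubs of scales $j-1$ and $j$.

A lease made at a step $r<h$ fills a slot of some hub $a$, and we charge it to $a$. If $I$ is the interval of $a$, then by Lemma 4 this lease costs at most $6\cdot2^{j+r}C_I$. For the given $j$ and $r$, the hub $a$ has $2^{h-r}$ slots, and each is filled at most once. So each of the $h$ steps charges $a$ at most $6\cdot2^{j+h}C_I$.

A lease made at step $h$ adds an edge to some set $F_{j,I}$ and costs at most $6\cdot2^{j+h}C_I$. This set is a forest, and all its vertices are hubs with interval $I$. At the end of the input, root each of its trees and charge every edge to its endpoint farther from the root. Each hub is charged for at most one edge.

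Altogether, for the given $j$, a hub with interval $I$ is charged at most $6\,(h+1)\,2^{j+h}C_I$. A hub of scale $i$ is charged only for $j=i$ and $j=i+1$. Its total charge is therefore at most
$$6\,(h+1)\,2^{h}\,(2^i+2^{i+1})\,C_I=18\,(h+1)\,2^h\cdot 2^iC_I.\qquad∎$$

### 5.3 Bounding the Competitive Ratio

**Theorem 8.** *Hub Dual is a deterministic $432\,(h+1)\,2^h\,K\,H_k$-competitive algorithm for Steiner Forest Leasing, where $h\le\lceil\sqrt{2\log_2K}\,\rceil$. In particular, its competitive ratio is $O(K^{1+o(1)}\log k)$.*

*Proof.* The solution of HD is feasible by Lemma 5. Its moats are feasible by Lemma 3, so Lemma 1 applies to them. Together with Lemmas 6 and 7, this gives
$$\mathrm{HD}\le18\,(h+1)\,2^h\cdot K\cdot Y\le18\,(h+1)\,2^h\cdot K\cdot24H_k\cdot\mathrm{OPT}.$$

The integer $h'=\lceil\sqrt{2\log_2K}\,\rceil$ satisfies $h'(h'+1)/2\ge\log_2K$, so $h\le h'$. Hence $(h+1)\,2^h=2^{O(\sqrt{\log K})}=K^{o(1)}$. ∎

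## References

1. S. Ahmadian, S. Chawla, R. Kumar, M. Purohit, S. Zhang. A general framework for matching with delays. arXiv:2610.21285, 2026.
2. B. M. Anthony, A. Gupta. Infrastructure leasing problems. IPCO 2007.
3. B. Awerbuch, Y. Azar, Y. Bartal. On-line generalized Steiner problem. *Theoretical Computer Science*, 2004.
4. B. Awerbuch, D. Peleg. Sparse partitions. FOCS 1990.
5. Y. Bartal, N. Fandina, S. W. Umboh. Online probabilistic metric embedding: a general framework for bypassing inherent bounds. SODA 2020.
6. P. Berman, C. Coulston. On-line algorithms for Steiner tree problems. STOC 1997.
7. M. Bienkowski, A. Kraska, H.-H. Liu, P. Schmidt. A primal-dual online deterministic algorithm for matching with delays. WAOA 2018.
8. M. Bienkowski, A. Kraska, P. Schmidt. A deterministic algorithm for online Steiner tree leasing. WADS 2017.
9. G. Călinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. SODA 2001.
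10. J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *Journal of Computer and System Sciences*, 2004.
11. I. Gholami, I. Hajiaghayi, M. Hajiaghayi, P. Jabbarzade. The tight competitive ratio of greedy for online Steiner forest. arXiv:2610.40569, 2026.
12. M. X. Goemans, D. P. Williamson. A general approximation technique for constrained forest problems. *SIAM Journal on Computing*, 1995.
13. M. Imase, B. M. Waxman. Dynamic Steiner tree problem. *SIAM Journal on Discrete Mathematics*, 1991.
14. Y. Long, S. Mahabadi, S. Sarkar, J. Tarnawski. Online Steiner forest with recourse. arXiv:2605.09821, 2026.
15. A. Meyerson. The parking permit problem. FOCS 2005.
16. C. Nagarajan, D. P. Williamson. Offline and online facility leasing. IPCO 2008.
17. J. Qian, S. W. Umboh, D. P. Williamson. Online constrained forest and prize-collecting network design. *Algorithmica*, 2018.
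18. S. Umboh. Online network design algorithms via hierarchical decompositions. SODA 2015.

## A Requests with Penalties

Suppose that each request $q$ comes with a penalty $\pi_q\ge0$, which an algorithm may pay instead of connecting its terminals. We modify HD as follows. As soon as the total value of the moats of $q$ reaches $\pi_q$, it stops processing $q$ and pays the penalty. All moats, hubs, slots and leases created so far are kept.

**Theorem 9.** *The modified algorithm is $O(K^{1+o(1)}\log k)$-competitive for Steiner Forest Leasing with penalties.*

*Proof.* Add to $\mathcal P$ a variable of cost $\pi_q$ that appears in all constraints of $q$. The optimum of the new program is still at most $3\cdot\mathrm{OPT}$, and $\mathcal D$ gains the constraints $\sum_S z_{q,S}\le\pi_q$.

In the solution built in Lemma 1, the sum $\sum_S z_{q,S}$ is the total value of the moats of $q$ divided by $8H_k$. The new constraints are therefore satisfied, and $Y\le24H_k\cdot\mathrm{OPT}$ still holds.

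The processing of a request is never interrupted inside Link. Hence Lemmas 3, 4, 6 and 7 hold with the same proofs, and Lemma 5 holds for every request that is not rejected. Each penalty paid equals the value of the moats of its request, so the penalties sum to at most $Y$. The total cost is at most $\big(18\,(h+1)\,2^hK+1\big)\cdot Y$. ∎
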